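# A short proof of the Elias–Rossi–Valla theorem on quadratic local complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias, Rossi and Valla classified the Hilbert functions of the complete intersections $K[[x,y,z]]/(f,g)$ in which $f$ and $g$ have linearly independent quadratic initial forms. Their main theorem says that if the Hilbert function has a flat in position $n$, then the multiplicity is at most $2n$. We prove the whole classification by computing the Hilbert function directly, using only Weierstrass preparation and division and a count of monomials. The proof works over any field.

## 1. Introduction

Let $K$ be a field, let $R=K[[x,y,z]]$, and let $\mathfrak M=(x,y,z)$. A local ring $(A,\mathfrak m)$ is *of type $(2,2)$* if $A=R/(f,g)$, where $f,g\in\mathfrak M^2$ form a regular sequence and have linearly independent quadratic parts. Its Hilbert function is $H_A(t)=\dim_K\mathfrak m^t/\mathfrak m^{t+1}$, and its multiplicity $e$ is the value of $H_A(t)$ for large $t$. One says that $H_A$ has a *flat in position $n$* if $H_A(n)=H_A(n+1)<e$.

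Write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise. For integers $n,e$ put
$$
H_{n,e}(t)=\min(t+1,\,e)+[\,1\le t\le n\,].
$$

**Theorem.** *The Hilbert functions of the local rings of type $(2,2)$ are exactly the functions $H_{n,e}$ with $n+2\le e\le 2n$. In particular, if such a ring has multiplicity $e$ and its Hilbert function has a flat in position $n$, then $e\le 2n$.*

The second assertion follows from the first. Indeed, for $e=n+2$ the function $H_{n,e}$ is $1,3,4,\dots,e,e,\dots$, which has no flat. For $e\ge n+3$ it is
$$
1,\ 3,\ 4,\ \dots,\ n+2,\ n+2,\ n+3,\ \dots,\ e,\ e,\ \dots,
$$
whose only flat is in position $n$.

### Previous work

For $K$ algebraically closed of characteristic zero, the theorem is due to Elias, Rossi and Valla [2]. The bound $e\le 2n$ is their main result, Theorem 3.6. The rest of the classification is their Proposition 2.2 and Examples 2.3 and 3.7. Theirs is the only earlier proof I know of. It has four parts.

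1. The shape of $H_A$ is derived from Macaulay's growth theorem, Elias's monotonicity theorem [1], and the bound $H_A(t)\ge\min(t+1,e)$.
2. The ideal is put into one of two normal forms by Grauert division, Hensel's lemma, and a sequence of coordinate changes.
3. An analysis of Buchberger's algorithm for a local monomial order locates the flat and gives $e\le 2n$.
4. Two further standard basis computations show that all the listed functions occur.

There are several related results. Goto, Heinzer and Kim [3] and Mandal and Rossi [6] describe the Hilbert series of codimension two complete intersections with Cohen–Macaulay tangent cone, a hypothesis that excludes flats. Puthenpurakal [7] proves that Hilbert functions of maximal Cohen–Macaulay modules over the rings considered here are nondecreasing. Jelisiejew, Masuti and Rossi [4] treat Artinian quadratic complete intersections in three variables.

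### What is new

The contribution of this note is the proof. One calculation replaces all four parts above, and it uses no monomial orders, standard bases, or general theorems on Hilbert functions or multiplicities. It also removes the hypotheses on $K$ and gives $n$ and $e$ explicitly in terms of the equations.

The examples $(x^2-y^{e-2},\,xy-z^n)$ are taken from [2], as is the idea of obtaining the final inequality by setting $y=0$. A reduction to two variables is also used, in a different way, in [4]. Computing a multiplicity as the order of a resultant is classical.

## 2. Proof of the theorem

Let $S=K[[y,z]]$ and $\mathfrak n=(y,z)S$, with $\mathfrak n^j=S$ for $j\le0$. We write $\operatorname{ord}$ for the order of a power series, with $\operatorname{ord}0=\infty$. All dimensions are over $K$.

The only result we quote is the Weierstrass preparation and division theorem [5, Chapter IV, §9]: *if $f\in R$ and $f(x,0,0)$ has order $2$, then $f$ is a unit times $x^2+ax+b$ for some $a,b\in\mathfrak n$, and $R/(f)$ is a free $S$-module with basis $1,x$.*

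### Setup

A nonzero quadratic form takes a nonzero value at a basis vector or at a sum of two basis vectors. So after a linear change of coordinates, $x^2$ occurs in $f$. Multiplying $f$ by a unit and subtracting a multiple of $f$ from $g$, we may then assume that
$$
f=x^2+ax+b,\qquad g=ux+v,\qquad a,b,u,v\in S. \tag{1}
$$
These operations keep $f,g$ in $\mathfrak M^2$ and keep their quadratic parts independent. Hence $a,u\in\mathfrak n$ and $b,v\in\mathfrak n^2$, and $g$ has order exactly $2$.

Let $B=R/(f)=S\oplus Sx$, and let $B_t$ be the image of $\mathfrak M^t$ in $B$. Since $x^2\in\mathfrak n^2+\mathfrak nx$ in $B$, induction on $t\ge 0$ gives
$$
B_t=\mathfrak n^t\oplus\mathfrak n^{t-1}x,\qquad\text{so}\qquad \dim B/B_t=t^2. \tag{2}
$$
Put $\ell(t)=\dim A/\mathfrak m^t=\dim B/(B_t+gB)$, so that $H_A(t)=\ell(t+1)-\ell(t)$.

The resultant of $f$ and $g$ with respect to $x$ is
$$
D=v^2-auv+bu^2\in\mathfrak n^4 .
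$$
In $B$ we have $D=g\cdot(v-au-ux)$, and the second factor is nonzero. As $B$ is free over $S$, it follows that
$$
g\text{ is a nonzerodivisor on }B\iff D\neq0. \tag{3}
$$
In particular, $D\ne0$ for a ring of type $(2,2)$.

### The calculation

**Proposition.** *Let $A$ be of type $(2,2)$, with equations (1). Put*
$$
d=\operatorname{ord}D,\qquad c=\dim S/(u,v)\ \ (\text{possibly }\infty),\qquad n=\min(c,\,d-2).
$$
*Then $n+2\le d\le 2n$ and $H_A=H_{n,d}$.*

*Proof.* Suppose first that $u\in\mathfrak n^2$. Then $\operatorname{ord}v=2$, so $d=4$, $c\ge3$ and $n=2$. By (2), multiplication by $v$ maps $B_j\setminus B_{j+1}$ into $B_{j+2}\setminus B_{j+3}$. The same holds for $g$, because $ux\in B_3$. Hence $(B_t:g)=B_{t-2}$ and $\ell(t)=t^2-(t-2)^2$ for $t\ge2$. So $H_A=(1,3,4,4,\dots)=H_{2,4}$.

Now suppose that $u\notin\mathfrak n^2$. Choose coordinates in $S$ so that $u=y$. For $s\in S$ put $\nu(s)=\operatorname{ord}s(0,z)$. Then $c=\nu(v)$, and $D\equiv v^2 \pmod y$ gives
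$$
d\le\nu(D)=2c .
$$
Also $d\le 2(d-2)$, because $d\ge4$. Therefore $n+2\le d\le 2n$.

Fix $t\ge1$. Since $gB=Sg+Sxg$, we can compute $\ell(t)$ by factoring out $Sg$ and then $Sxg$. Put $N_t=B_t+Sg$. By (2), $sg=sv+syx$ lies in $B_t$ exactly when $s\in\mathfrak n^{t-2}$. Hence
$$
\ell(t)=t^2-\dim S/\mathfrak n^{t-2}-\dim S/Q_t,
\qquad\text{where } Q_t=\{s\in S: sxg\in N_t\}. \tag{4}
$$

The key point is the following membership test. For $p,q\in S$,
$$
p+qx\in N_t\iff \operatorname{ord}(vq-yp)\ge t+1\ \text{ and }\ \nu(q)\ge t-1. \tag{5}
$$
To prove it, note that adding $sg=sv+syx$ to $p+qx$ changes neither $vq-yp$ nor $\nu(q)$. Both conditions hold on $B_t$, so they hold on $N_t$. Conversely, suppose they hold. Subtracting an element of $Sg$, we may replace $q$ by $q(0,z)$, which lies in $\mathfrak n^{t-1}$. Then $vq\in\mathfrak n^{t+1}$, so $yp\in\mathfrak n^{t+1}$ and $p\in\mathfrak n^t$. The modified element lies in $B_t$, which proves (5).

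In $B$ we have $sxg=-sby+s(v-ay)x$. For this element, $vq-yp=sD$ and $\nu(q)=\nu(s)+c$. So (5) gives
$$
Q_t=\{s\in S:\ \operatorname{ord}s\ge t+1-d\ \text{ and }\ \nu(s)\ge t-1-c\},
$$
where the second condition is vacuous if $c=\infty$. Thus $Q_t$ is a monomial ideal. The monomials outside it are:

- the multiples of $y$ of degree $j$ with $1\le j\le t-d$, of which there are $j$ in degree $j$;
- the powers $z^j$ with $0\le j<\max(t+1-d,\ t-1-c)=t-1-n$.

Substituting in (4), we obtain
$$
\ell(t)=t^2-\frac{(t-1)(t-2)}2-\sum_{1\le j\le t-d}j\;-\;\max(t-1-n,\,0).
$$
Taking differences gives, for $t\ge1$,
$$
H_A(t)=t+2-\max(t+1-d,\,0)-[\,t>n\,]=\min(t+1,\,d)+[\,t\le n\,].
$$
Since $H_A(0)=1$, we have $H_A=H_{n,d}$. ∎

### Conclusion

By the Proposition, every ring of type $(2,2)$ has multiplicity $e=d$ and Hilbert function $H_{n,e}$ with $n+2\le e\le 2n$.

Conversely, let $n+2\le e\le 2n$, so that $n\ge2$ and $e\ge4$. Take
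$$
f=x^2-y^{e-2},\qquad g=xy-z^n .
$$
These have the form (1), and their quadratic parts are independent. Here $D=z^{2n}-y^e\ne0$, so $f,g$ is a regular sequence by (3). We have $d=e$ and $c=n\le e-2$, so the Proposition gives $H_A=H_{n,e}$. This proves the Theorem. ∎

## References

1. J. Elias, *The conjecture of Sally on the Hilbert function for curve singularities*, J. Algebra 160 (1993), 42–49.
2. J. Elias, M. E. Rossi and G. Valla, *On the Hilbert function of one-dimensional local complete intersections*, arXiv:1205.5357 (2012). Statement numbers refer to this version.
3. S. Goto, W. Heinzer and M.-K. Kim, *The leading ideal of a complete intersection of height two, Part II*, J. Algebra 312 (2007), 709–732.
4. J. Jelisiejew, S. K. Masuti and M. E. Rossi, *On the Hilbert function of Artinian local complete intersections of codimension three*, arXiv:2202.04021 (2022).
5. S. Lang, *Algebra*, revised third edition, Graduate Texts in Mathematics 211, Springer, 2002.
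6. M. Mandal and M. E. Rossi, *The tangent cone of a local ring of codimension 2*, arXiv:1402.2756 (2014).
7. T. J. Puthenpurakal, *On the monotonicity of Hilbert functions*, arXiv:1501.07395 (2015).
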